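\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\subjclass[2020]{37D25, 37D35, 37E30, 37G25}

\title[Equilibrium measures via the Chebyshev metric]
{Equilibrium measures for H\'enon-like maps\\ at the first bifurcation
via the Chebyshev metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takahasi's theorem that an orientation preserving,
strongly dissipative H\'enon-like map at the first bifurcation has an
equilibrium measure for $-t\log J^u$ for every real $t$. In the metric
$dx/\sqrt{1-x^2}$, unstable vectors are expanded at every single step, and the
geometric potential turns into a semi-continuous function on the full two-shift.
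No binding argument is needed. The same method describes the limits of the
equilibrium measures as $t\to\pm\infty$.
\end{abstract}

\maketitle

\section{Introduction}
When a horseshoe acquires a tangency, its unstable direction may cease to be
continuous, and compactness alone no longer provides equilibrium measures for
the geometric potential. The standard example arises in a family of
H\'enon-like diffeomorphisms
\[
f_a(x,y)=(1-ax^2,0)+b\cdot\Phi(a,b,x,y),\qquad a\in\mathbb R,\quad 0<b\ll1,
\]
where $\Phi$ is continuous, and $C^2$ in $(a,x,y)$ with bounds uniform in $b$.
As $a$ decreases, the horseshoe of $f_a$ stays hyperbolic down to a
\emph{first bifurcation parameter} $a^*$, which tends to $2$ as $b\to0$
\cite{BS,CLR}. We put $f=f_{a^*}$, and write $P$ and $Q$ for its fixed saddles
near $(1/2,0)$ and $(-1,0)$. The manifold $W^s(Q)$ is tangent to $W^u(Q)$ if
$f$ preserves orientation, and to $W^u(P)$ if not.

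Let $\Omega$ be the non wandering set of $f$, and $\mathcal M(f)$ the set of
invariant Borel probability measures, with the weak topology. The
\emph{unstable direction} at $z\in\Omega$ is the line $E^u_z$ on which
\[
\limsup_{n\to\infty}\frac1n\log\|D_zf^{-n}|E^u_z\|<0 .
\]
There cannot be two such lines, because $f$ contracts area. Put
\[
J^u(z)=\|D_zf|E^u_z\|,\qquad \lambda^u(\mu)=\int\log J^u\,d\mu,\qquad
F_t(\mu)=h(\mu)-t\lambda^u(\mu),
\]
where $h$ is the entropy. A maximizer of $F_t$ on $\mathcal M(f)$ is called an
\emph{equilibrium measure} for $-t\log J^u$.

Senti and Takahasi obtained such measures for all $t$ below a certain threshold
\cite{ST1}, and proved their uniqueness on a bounded interval \cite{ST2}.
Takahasi \cite{T} then removed the threshold. Our purpose is to give a simpler
proof of his result.

\begin{theorema}
If $f$ preserves orientation, then $-t\log J^u$ has an equilibrium measure for
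every $t\in\mathbb R$.
\end{theorema}

The proof in \cite{T} follows the approach of Benedicks and Carleson \cite{BC}.
It uses a stable foliation, critical points, bound periods and distortion
estimates to control how far $\lambda^u$ can drop along a convergent sequence
of measures, and it relies on a number of estimates from \cite{ST1}. We use
none of these. Apart from textbook theorems, our only input is the position of
the first arcs of the invariant manifolds at $a=a^*$, recalled in
Sect.~\ref{set}.

The zero temperature results of \cite{T} follow with little extra work. For
each $t$ choose any equilibrium measure $\mu_t$. Let $\lambda^u_m$ be the
infimum of $\lambda^u$ on $\mathcal M(f)$, and call a measure which attains it
\emph{Lyapunov minimizing}. The Dirac measure at $Q$ is written $\delta_Q$.

\begin{theoremb}
Let $f$ preserve orientation, and let $\mu$ be an accumulation point of $\mu_t$
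as $t\to+\infty$. Then $\mu$ is $\delta_Q$, or a convex combination of
$\delta_Q$ and a Lyapunov minimizing measure. If
$\lambda^u(\delta_Q)/2\neq\lambda^u_m$, then $\mu$ is Lyapunov minimizing.
\end{theoremb}

In the borderline case $\lambda^u(\delta_Q)/2=\lambda^u_m$, the wording of
\cite[Theorem B]{T} also excludes proper convex combinations. The argument
given there does not address them, and we do not claim this.

\begin{theoremc}
If $\lambda^u(\delta_Q)/2\neq\lambda^u_m$, then the measure $\mu$ in Theorem B
has the largest entropy among Lyapunov minimizing measures.
\end{theoremc}

\begin{theoremd}
For either orientation, $\mu_t\to\delta_Q$ as $t\to-\infty$. More precisely,
$\int|z-Q|\,d\mu_t(z)=O(1/|t|)$.
\end{theoremd}

Sect.~2 contains the tools, and Sect.~3 the proofs of the theorems. The main
point is that, once two arcs of $W^s(Q)$ are straightened to the lines
$x=\pm1$, unstable curves become graphs over the whole of $[-1,1]$, with
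square-root singularities allowed at the ends. Along these graphs $f$ expands
the metric $dx/\sqrt{1-x^2}$. The logarithm $\psi$ of the expansion factor is
lower semi-continuous, and its integral is $\lambda^u$ except that an atom at
$Q$ is counted with half its exponent. So $-t\psi$ has an equilibrium measure
for $t>0$, and it only remains to see that $\delta_Q$ is not one.

Several ideas are borrowed. The metric is the one in which $1-2x^2$ has
constant slope \cite{UvN}. Changing the geometric potential by a coboundary
with logarithmic poles is a device from the study of exceptional
one-dimensional maps; see Makarov and Smirnov \cite{MS1} and Zhang \cite{Z}.
A coding of $\Omega$ by two symbols was obtained by other means in \cite{ST1}.
In Sect.~\ref{pressure} we gain entropy from many long excursions of bounded
cost. This is the idea of \cite[Sect.~2.6]{T}, which goes back to Leplaideur
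\cite{L} and to \cite{MS2}.

\section{Preliminaries}
We fix a small absolute constant $\eps>0$ and then take $b$ small. The letter
$C$ stands for absolute constants. The orientation of $f$ is arbitrary until
Sect.~\ref{pressure}.

\subsection{The non wandering set}\label{set}
As $b\to0$, the map $f$ tends to $(1-2x^2,0)$ in $C^2$ on $[-2,2]^2$. Local
invariant manifolds of a hyperbolic fixed point vary continuously with the map
in the $C^2$ topology, whether or not the map is invertible. Hence the preimage
of $W^s_{\rm loc}(Q)$ in this square consists of two graphs $x=\xi_\pm(y)$,
with $\xi_\pm\to\pm1$ in $C^2$. We send them to the lines $x=\pm1$ by a change
of the $x$-coordinate which is affine for each $y$, and translate $y$ so that
$Q=(-1,0)$. This changes $\log J^u$ by a bounded coboundary, and so does not
affect $\lambda^u$.

In these coordinates write $f=(g,k)$ and $D=[-1,1]^2$. Then
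$g(\pm1,y)=-1$, and on $D$ the functions $g-(1-2x^2)$ and $k$, together with
their partial derivatives up to order two, are at most $\eps$ in modulus. Put
\[
\rho=1-x^2 .
\]
Both $g_y$ and $g-(1-2x^2)$ vanish at $x=\pm1$, and $1-|x|\le\rho$. Therefore
\begin{equation}\label{basic}
|g_y|\le\eps\rho,\qquad 1+g=r\rho\quad
\text{with }r\in C^1(D),\ |r-2|\le\eps .
\end{equation}
The unstable eigenvalue of $Q$ is $\lambda=g_x(Q)$, and $r(Q)=\lambda/2$.

Let $W^u=W^u(Q)$, $I=[-1,\frac12]$ if $f$ preserves orientation, and
$W^u=W^u(P)$, $I=[-\frac12,\frac9{10}]$ otherwise. An iterate of $1-2x^2$ maps
a small interval containing the fixed point diffeomorphically onto $I$. So an
arc $W\subset W^u$ containing the saddle is the graph of a function on $I$
which tends to $0$ in $C^2$ as $b\to0$.

At the first bifurcation the invariant manifolds are placed as follows (see
\cite[Sect.~2]{CLR}, \cite[Sect.~2.1]{ST1} and \cite[Sect.~3.2]{ST2}; this is
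also the setting of \cite{T}).
\begin{itemize}
\item[(R1)] Two disjoint arcs $\Gamma_0\supset W$ and $\Gamma_1$ of $W^u$ cross
$D$ from $x=-1$ to $x=1$, and $f\Gamma_0\cap D=\Gamma_0\cup\Gamma_1$. We denote
by $R$ the closed part of $D$ between them.
\item[(R2)] The set $R\cap\{g=1\}$ is a parabola-shaped arc, which has its ends
on $W$ and touches $\Gamma_1$ at the point of tangency. On $\Gamma_1$ we have
$g\le1$.
\item[(R3)] $fR\cap D\subset R$ and $\Omega=\bigcap_{n\in\mathbb Z}f^nR$.
\end{itemize}

\subsection{Graph transform}\label{graph}
We identify functions with their graphs. A continuous function
$\gamma\colon[-1,1]\to[-1,1]$ is called \emph{admissible} if it has a locally
Lipschitz derivative on $(-1,1)$ and
\[
|\gamma'|\le\rho^{-1/2},\qquad|\gamma''|\le\rho^{-3/2}.
\]
Second derivatives are understood almost everywhere. We put
\[
G(x)=g(x,\gamma(x)),\qquad K(x)=k(x,\gamma(x)),\qquad M=\max G,
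\]
adding the subscript $\gamma$ when necessary. By \eqref{basic},
\begin{equation}\label{first}
|G'(x)-g_x(x,\gamma(x))|\le\eps\sqrt{\rho(x)}.
\end{equation}
Thus $G$ is $C^1$ on $[-1,1]$, and $|G'+4x|\le2\eps$.

\begin{lemma}\label{fold}
Let $\gamma$ be admissible.
\begin{itemize}
\item[(a)] $G'$ has exactly one zero $c$. We have $|c|\le\eps$ and
\begin{equation}\label{quad}
7(M-G)\le (G')^2\le9(M-G).
\end{equation}
\item[(b)] Suppose $M\ge1$, and let $\tau_0,\tau_1\colon[-1,1]\to[-1,1]$ be the
increasing and the decreasing inverse branch of $G$. Then
\begin{equation}\label{expand}
\rho\cdot(G')^2\ge3\,\rho\circ G,
\end{equation}
and the two curves $T_i\gamma=K\circ\tau_i$, whose union is $f\gamma\cap D$,
are admissible.
\end{itemize}
\end{lemma}

\begin{proof}
The chain rule and \eqref{basic} give
\[
|G''+4|\le\eps\bigl(1+2|\gamma'|+|\gamma'|^2+\rho|\gamma''|\bigr)
\le5\eps\rho^{-1},
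\]
and similarly $|K'|\le2\eps\rho^{-1/2}$ and $|K''|\le5\eps\rho^{-3/2}$.
In particular $7\le-2G''\le9$ for $|x|\le1/2$. Together with
$|G'+4x|\le2\eps$, this proves the assertions on $c$. It also proves
\eqref{quad} for $|x|\le1/2$, because
\[
G'(x)^2=\int_c^x(-2G'')(-G'),\qquad M-G(x)=\int_c^x(-G').
\]
For $|x|\ge1/2$, use $(G')^2=16x^2+O(\eps)$ and $M-G=2x^2+O(\eps)$.

If $M\ge1$, then
$3\,\rho\circ G=3r\rho\,(1-G)\le7\rho\,(M-G)\le\rho\cdot(G')^2$, which is
\eqref{expand}. Since $|G'|\le5$ and $|G''|\le5\rho^{-1}$, for $|X|<1$ and
$x=\tau_i(X)$ it follows that
\begin{align*}
|(T_i\gamma)'(X)|&=\frac{|K'|}{|G'|}(x)
\le\frac{2\eps}{\sqrt{\rho(x)}\,|G'(x)|}\le\rho(X)^{-1/2},\\
|(T_i\gamma)''(X)|&=\frac{|K''G'-K'G''|}{|G'|^3}(x)
\le\frac{35\eps}{(\sqrt{\rho(x)}\,|G'(x)|)^3}\le\rho(X)^{-3/2}.\qedhere
\end{align*}
\end{proof}

The arcs $\Gamma_0$ and $\Gamma_1$ are admissible. To see this, extend $W$ to
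an admissible curve $\gamma$; any such extension has $M\ge1$ by (R2). If $f$
preserves orientation, then $\tau_0[-1,1]\subset I$, and so
$T_0\gamma=\Gamma_0$. Otherwise $\tau_1[-\frac12,1]\subset I$, so $T_1\gamma$
is an extension of $W$ which lies in $W^u$ over $[-\frac12,1]$, and
$T_1^2\gamma=\Gamma_0$. In both cases $\Gamma_1$ is one of the curves
$T_i\Gamma_0$, by (R1).

Let $\mathcal A$ be the set of admissible curves in $R$, that is, between
$\Gamma_0$ and $\Gamma_1$. It is convex, and so its members cover $R$. Each of
them meets the arc in (R2), and hence has $M\ge1$. By Lemma \ref{fold} and
(R3), $T_0$ and $T_1$ map $\mathcal A$ into itself.

By the Arzel\`a--Ascoli theorem, $\mathcal A$ is compact in the uniform
topology, and convergence in $\mathcal A$ implies locally uniform convergence
of derivatives on $(-1,1)$. With \eqref{first}, this shows that $G_\gamma'(x)$
is continuous on $\mathcal A\times[-1,1]$. So is $\tau_{i,\gamma}(X)$, since it
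is the unique $x$ with $G_\gamma(x)=X$ and $(-1)^iG'_\gamma(x)\ge0$. By
compactness, the topology of $\mathcal A$ is also given by the weaker norm
$\|\eta\|_\rho=\sup\sqrt\rho\,|\eta|$.

\begin{lemma}\label{contract}
For $\gamma,\tilde\gamma\in\mathcal A$ and $i=0,1$,
\[
\|T_i\gamma-T_i\tilde\gamma\|_\rho\le3\eps\|\gamma-\tilde\gamma\|_\rho .
\]
\end{lemma}

\begin{proof}
Put $\eta=\tilde\gamma-\gamma$, fix $|X|<1$, and let $G$, $K$ and $x=\tau_i(X)$
refer to the curve $\gamma+s\eta\in\mathcal A$, where $0\le s\le1$.
Differentiating $G(x)=X$ gives $dx/ds=-g_y\eta/G'$. Hence
\[
\frac{d}{ds}T_i(\gamma+s\eta)(X)=k_y\eta-\frac{K'g_y\eta}{G'}
=\det Df\cdot\frac{\eta(x)}{G'(x)} .
\]
Here $|\det Df|\le5\eps$, and $\sqrt{\rho(X)}/|G'(x)|\le\sqrt{\rho(x)/3}$ by
\eqref{expand}. It remains to integrate over $s$.
\end{proof}

\subsection{Symbolic coding}\label{coding}
Let $\sigma$ be the left shift on $\Sigma=\{0,1\}^{\mathbb Z}$. For
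$\omega\in\Sigma$ consider the equations
\begin{equation}\label{orbit}
\gamma_{j+1}=T_{\omega_j}\gamma_j,\qquad
x_j=\tau_{\omega_j,\gamma_j}(x_{j+1})\qquad(j\in\mathbb Z)
\end{equation}
for $\gamma_j\in\mathcal A$ and $x_j\in[-1,1]$. The first has a unique solution
by Lemma \ref{contract}. So does the second, since by \eqref{expand} all
inverse branches contract the distance $|\arcsin x-\arcsin x'|$ by the factor
$1/\sqrt3$. By uniqueness and compactness, the solution depends continuously on
$\omega$. We write
\[
z_j=(x_j,y_j)=(x_j,\gamma_j(x_j)),\qquad G_j=G_{\gamma_j},\qquad
\pi(\omega)=z_0 .
\]
Then $fz_j=z_{j+1}$, so $f\circ\pi=\pi\circ\sigma$, and
$\pi\Sigma\subset\Omega$ by (R3). The zero sequence $\mathbf 0$ has
$x_j\equiv-1$, and $\pi(\mathbf 0)=Q$.

Let $\Sigma_*$ be the set of $\omega$ with $|x_j|<1$ for all $j$. If $|x_j|=1$,
then $x_i=-1$ and $\omega_i=0$ for all $i>j$. By Poincar\'e recurrence, every
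$\sigma$-invariant probability measure is therefore carried by
$\Sigma_*\cup\{\mathbf 0\}$.

\begin{lemma}\label{code}
The map $\pi\colon\Sigma\to\Omega$ is onto, and it is injective on
$\Sigma_*\cup\{\mathbf 0\}$.
\end{lemma}

\begin{proof}
Let $z\in\Omega$. Starting from a curve of $\mathcal A$ through $f^{-n}z$ and
following the orbit, we obtain symbols and curves which solve \eqref{orbit} for
$j\ge-n$, with $z_j=f^jz$. A diagonal limit as $n\to\infty$ gives a preimage of
$z$.

Suppose $\omega,\tilde\omega\in\Sigma_*$ have the same image. Every convex
combination of $\gamma_j$ and $\tilde\gamma_j$ passes through $z_j$, and has
$G'(x_j)\ne0$ by \eqref{expand}. The sign of $G'(x_j)$ is thus the same for
both curves, which means $\omega_j=\tilde\omega_j$. Finally,
$Q\notin\pi\Sigma_*$.
\end{proof}

Consequently $\pi$ induces an entropy preserving homeomorphism from the space
of $\sigma$-invariant probability measures onto $\mathcal M(f)$, and we
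identify the two spaces. In particular, $h$ is affine, upper semi-continuous
and at most $\log2$ \cite[Chapter 8]{W}.

\subsection{Unstable Lyapunov exponents}\label{lyap}
Define two functions on $\Sigma$ by
\[
\phi(\omega)=\log|G_0'(x_0)|,\qquad
\psi(\omega)=
\begin{cases}
\dfrac12\log\dfrac{G_0'(x_0)^2}{r(z_0)(1-x_1)}&\text{if }x_1<1,\\[2mm]
0&\text{if }x_1=1.
\end{cases}
\]
The function $\phi$ is continuous with values in $[-\infty,\log5]$. On the open
set $\{x_1<1\}$, the function $\psi$ is continuous, and at least $\frac12\log3$
by \eqref{quad}. So $\psi$ is nonnegative and lower semi-continuous on
$\Sigma$. It follows that $\mu\mapsto\int\phi\,d\mu$ is upper semi-continuous,
and that $\mu\mapsto\int\psi\,d\mu$ is lower semi-continuous.

\begin{prop}\label{formula}
For every $\mu\in\mathcal M(f)$,
\[
\lambda^u(\mu)=\int\phi\,d\mu=\int\psi\,d\mu+\frac{\mu\{Q\}}2\log\lambda .
\]
\end{prop}

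\begin{proof}
Since $r(Q)=\lambda/2$, we have $\phi(\mathbf 0)=\log\lambda$ and
$\psi(\mathbf 0)=\frac12\log\lambda$. This settles the case $\mu=\delta_Q$, and
so we may assume $\mu(\Sigma_*)=1$. On $\Sigma_*$ consider the tangent vectors
$v=(1,\gamma_0'(x_0))$ and $w=\sqrt{\rho(x_0)}\,v$ at $z_0$. As
$\rho(x_1)=r(z_0)(1-x_1)\rho(x_0)$, they satisfy
\[
Df\,v=\pm e^{\phi}\,v\circ\sigma,\qquad Df\,w=\pm e^{\psi}\,w\circ\sigma .
\]
Admissibility gives $\|w\|\le\sqrt2$, and therefore
$\|Df^{-n}w\|\le\sqrt2\cdot3^{-n/2}$. Thus $v$ and $w$ span $E^u$, and any two
of the functions $\log J^u\circ\pi$, $\phi$, $\psi$ differ by
$u\circ\sigma-u$ for some finite measurable $u$. Each of the three is bounded
on at least one side, so its Birkhoff averages converge almost everywhere to a
function with the same integral. The three limits coincide, because
$\liminf_n|u\circ\sigma^n|/n=0$ almost everywhere by recurrence.
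\end{proof}

\subsection{Lower estimate of the pressure}\label{pressure}
Now let $f$ preserve orientation. What we need from this assumption is that
$T_0\Gamma_0=\Gamma_0$ and $T_1\Gamma_0=\Gamma_1$.

\begin{prop}\label{blocks}
For every integer $q\ge1$ there are $\nu_q\in\mathcal M(f)$ and $L_q\ge q$ such
that
\[
h(\nu_q)=\frac{\log q}{L_q},\qquad
\lambda^u(\nu_q)\le\frac12\log\lambda+\frac C{L_q}.
\]
\end{prop}

\begin{proof}
Let $\omega$ be a bi-infinite concatenation of the $q$ words $0^n111$, where
$q\le n<2q$. Suppose one of these words occupies the positions $-n,\dots,2$,
and write $\psi_j=\psi(\sigma^j\omega)$. We claim that
\begin{equation}\label{word}
\sum_{j=-n}^2\psi_j\le\frac n2\log\lambda+C .
\end{equation}
Note that $x_j\le\eps$ if $\omega_j=0$, and $x_j\ge-\eps$ if $\omega_j=1$. By
\eqref{basic} and $k(Q)=0$,
\begin{equation}\label{rec}
1+x_{j+1}=r(z_j)(1-x_j)(1+x_j),\qquad|y_{j+1}|\le\eps(1+x_j+|y_j|).
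\end{equation}

\smallskip
\noindent{\it Step 1: the terms with $j\ne1$.}
Here $\omega_{j+1}=0$ or $\omega_{j+2}=1$, and either one implies
$x_{j+1}\le3/4$. So the denominator in the definition of $\psi_j$ is at least
$1/4$. Since $g$, $g_x$ and $r$ are Lipschitz, comparison with their values at
$Q$ and \eqref{first} give
\[
\psi_j\le\tfrac12\log\lambda+C\bigl(\sqrt{1+x_j}+|y_j|\bigr).
\]
In particular $\psi_0,\psi_2\le C$. For $-n\le j<0$, the first part of
\eqref{rec} gives $1+x_{j+1}\ge\frac32(1+x_j)$, so that
$1+x_j\le2(2/3)^{|j|}$. Summing the second part then gives
$\sum_{j=-n}^{-1}|y_j|\le C$. Hence
$\sum_{j=-n}^{-1}\psi_j\le\frac n2\log\lambda+C$.

\smallskip
\noindent{\it Step 2: the term $j=1$.}
Let $0^m111$ be the next word. Then $m+1\le2n$, and \eqref{rec} gives
\[
\tfrac12\le1+x_{m+3}\le5^{m+1}(1-x_2)\le25^n(1-x_2).
\]
On the other hand, $\gamma_1=T_1T_0^n\gamma_{-n}$ and
$\Gamma_1=T_1T_0^n\Gamma_0$. Since $g\le1$ on $\Gamma_1$ and
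$|g_y|\le\eps\sqrt\rho$, Lemma \ref{contract} shows that $M=\max G_1$ satisfies
\[
M-1\le\eps\|\gamma_1-\Gamma_1\|_\rho\le2\eps(3\eps)^{n+1}
\le\tfrac12\,25^{-n}\le1-x_2 .
\]
By \eqref{quad}, $G_1'(x_1)^2\le9(M-x_2)\le18(1-x_2)$. Thus $\psi_1\le C$, and
\eqref{word} is proved.

\smallskip
Let $Y$ be the set of concatenations in which a word begins at position $0$.
Words begin exactly where a $0$ follows a $1$, so the first return map of
$\sigma$ to $Y$ is the full shift on $q$ symbols. Take its uniform Bernoulli
measure, let $L_q$ be the mean length of a word, and let $\nu_q$ be the
$\sigma$-invariant probability measure obtained by spreading it along orbits.
Abramov's formula \cite{A} says that $L_qh(\nu_q)$ is the entropy $\log q$ of
the return map. By \eqref{word},
$\int\psi\,d\nu_q\le\frac12\log\lambda+C/L_q$. As $\nu_q\{Q\}=0$, this integral
is $\lambda^u(\nu_q)$.
\end{proof}

\section{Proofs of the theorems}
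Everything now follows from the two formulas for $\lambda^u$ in Proposition
\ref{formula} and from the measures $\nu_q$.

\subsection{Existence of equilibrium measures}
\begin{proof}[Proof of Theorem A]
If $t\le0$, then $F_t(\mu)=h(\mu)+|t|\int\phi\,d\mu$ is upper semi-continuous,
and attains its maximum. This holds for either orientation.

Let $t>0$. The function
\[
\tilde F_t(\mu)=h(\mu)-t\int\psi\,d\mu=F_t(\mu)+\frac t2\,\mu\{Q\}\log\lambda
\]
is affine and upper semi-continuous. Let $\mu$ maximize it. By Proposition
\ref{blocks}, for large $q$ we have
\[
\tilde F_t(\nu_q)\ge-\frac t2\log\lambda+\frac{\log q-Ct}{L_q}
>-\frac t2\log\lambda=\tilde F_t(\delta_Q).
\]
Hence $\mu\{Q\}=0$, for otherwise replacing the atom at $Q$ by the same
multiple of $\nu_q$ would increase $\tilde F_t$. Therefore
$F_t(\mu)=\tilde F_t(\mu)\ge\tilde F_t(\nu)\ge F_t(\nu)$ for all
$\nu\in\mathcal M(f)$.
\end{proof}

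\subsection{Accumulation points as $t\to+\infty$}
\begin{proof}[Proof of Theorem B]
From $F_t(\mu_t)\ge-t\lambda^u_m$ we get
$\int\psi\,d\mu_t\le\lambda^u(\mu_t)\le\lambda^u_m+(\log2)/t$. Write
$\mu=u\delta_Q+(1-u)\nu$ with $\nu\{Q\}=0$. By lower semi-continuity,
\[
u\cdot\tfrac12\log\lambda+(1-u)\lambda^u(\nu)=\int\psi\,d\mu\le\lambda^u_m .
\]
We have $\lambda^u(\nu)\ge\lambda^u_m$ by definition, and
$\frac12\log\lambda\ge\lambda^u_m$ by letting $q\to\infty$ in Proposition
\ref{blocks}. So $\nu$ is Lyapunov minimizing unless $u=1$, and $u=0$ unless
$\frac12\log\lambda=\lambda^u_m$.
\end{proof}

\subsection{Entropy criterion}
\begin{proof}[Proof of Theorem C]
If $\nu$ is Lyapunov minimizing and $t>0$, then $F_t(\mu_t)\ge F_t(\nu)$
implies $h(\mu_t)\ge h(\nu)$. Upper semi-continuity gives $h(\mu)\ge h(\nu)$.
\end{proof}

\subsection{Convergence as $t\to-\infty$}
\begin{proof}[Proof of Theorem D]
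Let $\mu\in\mathcal M(f)$, and put $m=\int\rho\,d\mu$ and $\Delta=1+x+|y|$.
Integrating \eqref{rec} gives $\int(1+x)\,d\mu\le3m$, and then
$\int\Delta\,d\mu\le4m$. On $\Omega$ we also have
\[
\sqrt{\rho\circ f}\ge\tfrac32\sqrt\rho-\tfrac52\rho .
\]
Indeed, the right side is nonpositive for $|x|\le4/5$, and elsewhere
$\rho\circ f=r(1-g)\rho\ge\frac94\rho$. Integration yields
$\int\sqrt\rho\,d\mu\le5m$.

The function $g_x+\lambda x$ vanishes at $Q$, and its partial derivatives are
at most $2\eps$ in modulus. By \eqref{first} and $|x|\le1-\rho/2$,
\[
e^\phi\le\lambda(1-\rho/2)+2\eps\Delta+\eps\sqrt\rho,
\]
with the right side evaluated at $z_0$. Hence $\int e^\phi d\mu\le\lambda-m$,
and Jensen's inequality gives $\lambda^u(\mu)\le\log\lambda-m/5$. For
$\mu=\mu_t$ with $t<0$, the inequality $F_t(\mu_t)\ge F_t(\delta_Q)$ now gives
$|t|m/5\le\log2$. Thus $\int\Delta\,d\mu_t\le20(\log2)/|t|$, and
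$|z-Q|\le\Delta(z)$ finishes the proof.
\end{proof}

\noindent{\footnotesize Section and theorem numbers refer to the arXiv versions
where these are listed.}

\end{document}
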